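\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\II}{\mathop{\mathrm{II}}\nolimits}
\newcommand{\Div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bg}{\bar g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title{The Ricci flow with prescribed second fundamental form of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

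\maketitle

\begin{abstract}
Suppose $M$ is a compact manifold of dimension at least three with boundary $\Sigma$. The paper studies the Ricci flow on $M$ under the boundary condition $\II(g(t))=F(t,g_\Sigma(t))$, which expresses the second fundamental form of $\Sigma$ through the induced metric. Pulemotov solved this problem for invariant metrics on a class of cohomogeneity one manifolds. First, we prove short-time existence, uniqueness and Lipschitz dependence on the boundary data without any symmetry, provided that an explicit matrix built from $F$ is dissipative. In particular, one may prescribe the whole second fundamental form of a strictly convex boundary. When the boundary components are homogeneous, we obtain existence and uniqueness of invariant solutions with no dissipativity assumption and no restriction on the isotropy representation. Second, we show that Lipschitz dependence fails, with any finite loss of derivatives, if the matrix has an eigenvalue with negative real part. For a prescribed second fundamental form, this happens whenever the boundary is not convex.
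\end{abstract}

\section{Introduction}

A basic question about the Ricci flow on manifolds with boundary is which geometric data may be prescribed on the boundary. This paper treats the geometric counterparts of the Neumann and Robin conditions. We begin with an account of earlier work.

Let $M$ be a compact $d$-dimensional manifold with $d\ge3$ and nonempty boundary $\Sigma$. Given a smooth Riemannian metric $\hat g$ on $M$, consider the problem
\begin{align}\label{RF}
\frac\partial{\partial t}g(t)=-2\Ric(g(t)),\qquad \II(g(t))=F(t,g_\Sigma(t)),\qquad g(0)=\hat g.
\end{align}
Here, $g_\Sigma(t)$ is the induced metric, and $F$ is a smooth fibre-preserving map. The second fundamental form $\II$ is taken with respect to the outward unit normal $\nu$ and is positive for a Euclidean ball.

Shen~\cite{Shen} established short-time existence for~\eqref{RF} in the umbilic case, where $F(t,\gamma)=\lambda\gamma$ for a constant $\lambda$. Chow~\cite{Chow} constructed a flow, unique up to diffeomorphism, that starts from an arbitrary metric and makes $\Sigma$ totally geodesic for $t>0$. A different line of research prescribes only the trace of $\II$. Pulemotov~\cite{P13} obtained an existence theorem for boundaries of constant mean curvature. Gianniotis~\cite{Gia} proved existence and uniqueness when the mean curvature and the conformal class of $g_\Sigma$ are given. Jouttij\"arvi~\cite{Jou} studied a variant in which the evolution of the mean curvature is prescribed, and Li~\cite{Li} described the long-time behaviour of some rotationally symmetric solutions of the normalized flow. The boundary conditions in the last three papers originate in the work of Anderson~\cite{And}, who showed that the conformal class and the mean curvature are elliptic data for the Einstein equation. The second fundamental form is not elliptic data; see~\cite{And,AA21}.

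The result closest to ours is due to Pulemotov~\cite[Theorem~2.2]{P14}. It gives short-time existence and uniqueness of $G$-invariant solutions to~\eqref{RF} when $M=[0,1]\times G/H$ and the isotropy representation of the compact homogeneous space $G/H$ has pairwise inequivalent irreducible summands. Uniqueness is proved there among smooth solutions, while the solution constructed is less regular at the boundary. To our knowledge, problem~\eqref{RF} has not been solved without symmetry for non-umbilic boundaries.

We now outline our results. In Section~\ref{sec_exist}, we associate with $F$ an endomorphism $S(\xi)$ of $T_x\Sigma$ that depends quadratically on a covector $\xi$. Theorem~\ref{thm_main} says that~\eqref{RF} is well posed on an arbitrary $M$ if $S$ satisfies a dissipativity condition. Existence and uniqueness hold in one and the same class of classical solutions, and only the obvious compatibility condition is required. The theorem covers the boundary condition
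\begin{align}\label{Robin}
\II(g(t))=K(t)+\lambda(t)g_\Sigma(t),
\end{align}
where $\lambda(t)$ is any function on $\Sigma$, and the tensor field $K(t)$ is either zero or positive-definite at $t=0$. Theorem~\ref{thm_sym} dispenses with dissipativity for invariant solutions on manifolds with homogeneous boundary components. It contains the theorem of~\cite{P14} and removes its hypotheses on the isotropy representation and on the interior of $M$. In Section~\ref{sec_ill}, we prove that~\eqref{RF} is ill posed if $S$ has an eigenvalue with negative real part. Consequently, the Neumann problem $\II(g(t))=K(t)$ is well posed when $\Sigma$ is strictly convex, and it is ill posed when $\Sigma$ has a negative principal curvature somewhere.

Convexity plays a comparable role in the work of An and Anderson~\cite{AA25} on Dirichlet data for the Lorentzian Einstein equations. Our dichotomy also resembles the behaviour of the heat equation under a dynamical boundary condition. For one sign of the coefficient, that problem is well posed in a single space variable only; see~\cite{BBR}.

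\section{Short-time existence, uniqueness and stability}\label{sec_exist}

We write $M_0$ for the interior of $M$. A subscript $t$ indicates a time derivative. For non-integer $s>0$, the notation $C^s_T$ stands for the parabolic H\"older space $C^{s,s/2}$ over the time interval $[0,T]$. We assume $T\le1$ in all estimates.

\subsection{The existence and uniqueness theorems}

Let $\mathcal M$ be the bundle of scalar products on the tangent spaces of $\Sigma$. Fix a smooth fibre-preserving map $F:[0,\infty)\times\mathcal M\to S^2T^*\Sigma$, and denote its derivative along the fibres by $F'$. Put $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. Given $\gamma\in\mathcal M_x$, $\xi\in T_x^*\Sigma$ and $X\in T_x\Sigma$, define
\begin{align}\label{def_S}
p(\xi,X)&=\xi\odot F(t,\gamma)(X,\cdot)-F'(t,\gamma)\big(\xi\odot\gamma(X,\cdot)\big),\notag\\
S(t,\gamma,\xi)X&=\big(p(\xi,X)(\xi^\sharp,\cdot)-(\tr_\gamma p(\xi,X))\,\xi\big)^\sharp.
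\end{align}
Indices are raised with $\gamma$.

\begin{hypothesis}\label{hyp}
There exist an open set $\cU\subset[0,\infty)\times\mathcal M$ containing $\{0\}\times\hat g_\Sigma(\Sigma)$ and scalar products $B=B(t,\gamma,\xi)$ on the spaces $T_x\Sigma$ such that
\begin{align*}
B\big(S(t,\gamma,\xi)X,X\big)\ge0,\qquad (t,\gamma)\in\cU,~\xi\ne0,~X\in T_x\Sigma.
\end{align*}
These scalar products are smooth in $(t,\gamma,\xi)$ and positively homogeneous of degree~0 in $\xi$.
\end{hypothesis}

Since $S$ is even in $\xi$, we may and will assume that $B$ is even as well.

We call a solution $g$ to~\eqref{RF} on $M\times[0,T]$ \emph{regular} if $g\in C_T^{2+\alpha}$ for some $\alpha\in(0,1)$ and the metrics $g_\Sigma(t)$ are bounded in $C^l(\Sigma)$ for every $l$. Smooth solutions are regular. A regular solution can exist only if
\begin{align}\label{compat}
\II(\hat g)=F(0,\hat g_\Sigma).
\end{align}

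\begin{theorem}\label{thm_main}
Assume~\eqref{compat} and Hypothesis~\ref{hyp}. For some $T>0$, problem~\eqref{RF} has a regular solution $g$ on $M\times[0,T]$ with the following properties:
\begin{enumerate}
\item
It is smooth on $M_0\times[0,T]$. Each $g(t)$ is the pullback of a smooth metric on $M$ by a $C^{3+1/4}$ diffeomorphism whose restriction to $\Sigma$ is smooth.
\item
Every regular solution to~\eqref{RF} agrees with $g$ wherever both are defined.
\item
Let $\Xi(t)$ be a smooth family of symmetric tensor fields on $\Sigma$. Suppose $g'$ is a regular solution on $M\times[0,T']$ to~\eqref{RF} with $F+\Xi$ in place of $F$. Then
\begin{align}\label{stab}
\|g'_\Sigma(t)-g_\Sigma(t)\|_{L^2(\Sigma)}\le C\|\Xi\|_{C^2(\Sigma\times[0,t])},\qquad t\le\min\{T',T_*\}.
\end{align}
The positive numbers $C$ and $T_*$ depend only on $g$, $F$, $\alpha$ and upper bounds for $\|g'\|_{C_{T'}^{2+\alpha}}$, $\sup_t\|g'_\Sigma(t)\|_{C^l}$ and $\|\Xi\|_{C^l}$, where $l$ is determined by~$d$.
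\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $K(t)$ and $\lambda(t)$ be smooth families of symmetric tensor fields and functions on $\Sigma$ such that $\II(\hat g)=K(0)+\lambda(0)\hat g_\Sigma$. If $K(0)$ is positive-definite, or if $K$ vanishes identically, then the conclusions of Theorem~\ref{thm_main} hold for the boundary condition~\eqref{Robin}.
\end{corollary}

\begin{proof}
The terms containing $\lambda$ cancel in~\eqref{def_S}. With $Y=K(X,\cdot)^\sharp$, we find
\begin{align}\label{S_Robin}
SX=|\xi|_\gamma^2Y-\xi(Y)\xi^\sharp,\qquad K(SX,X)=|\xi|_\gamma^2|Y|_\gamma^2-\xi(Y)^2\ge0.
\end{align}
Take $B=K(t)$ in the first case and $B=\gamma$ in the second.
\end{proof}

\begin{theorem}\label{thm_sym}
Suppose a compact Lie group $G$ acts smoothly on $M$, and every orbit contained in $\Sigma$ is open in $\Sigma$. Assume $\hat g$ is $G$-invariant, $F(t,\cdot)$ takes invariant metrics to invariant tensor fields, and~\eqref{compat} holds. Then~\eqref{RF} has a $G$-invariant regular solution on some time interval $[0,T]$. It possesses property~1 of Theorem~\ref{thm_main} and is unique among $G$-invariant regular solutions. Moreover, two smooth $G$-invariant solutions agree for as long as both exist.
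\end{theorem}

\subsection{Four lemmas}

The normal geodesics of $\hat g$ identify a neighbourhood of $\Sigma$ with a collar $\cC=[-\ell,0]\times\Sigma$. The first coordinate is $r$, the index 0 refers to it, and $\Sigma=\{r=0\}$. Fix a smooth cutoff $\chi(r)$ equal to 1 near $r=0$ and to 0 near $r=-\ell$. Choose a smooth metric $\tilde g$ on $M$ that equals $dr^2+\hat g_\Sigma$ on $\cC$. Norms, integrals and adjoints refer to $\tilde g$ and $\hat g_\Sigma$.

Let $D$ be the Levi-Civita connection of $\tilde g$, and let $\nabla$ be its restriction to directions tangent to the slices $\{r\}\times\Sigma$. The superscript $\top$ marks the part of a tensor tangent to the slices. For a symmetric 2-tensor $u$ on $\cC$, we denote its mixed tangential-normal part by $u^\perp$ and set $u^\parallel=u-u^\perp$. These splittings are $D$-parallel. Smooth functions of tensor arguments will be allowed to depend on the point of $M$.

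We will rely on the following form of the parabolic Schauder theory; see~\cite{Sol} and~\cite[Chapters~IV and~VII]{LSU}.

\begin{itemize}
\item[(L)]
Consider a linear system $u_t-a^{ij}D_iD_ju+(\text{lower-order terms})=f$ with $(a^{ij})$ positive-definite. Assume the underlying bundle splits smoothly over $\Sigma$ into two summands. Require the first component of $u$ to vanish on $\Sigma$, and the second component of $D_\mu u+cu$ to equal $b$, where $\mu$ is transversal to $\Sigma$. Let $f$ and the coefficients of the system lie in $C_T^s$, let $\mu,c,b\in C_T^{s+1}$, and let $u(0)\in C^{s+2}(M)$. Suppose the boundary conditions, and those of their $t$-derivatives that have parabolic order less than $s+2$, hold at $t=0$. Then there is a unique solution in $C_T^{s+2}$. Its norm is bounded by a multiple of the norms of $f$, $b$ and $u(0)$, uniformly for small $T$.
\end{itemize}

Our starting point is DeTurck's trick~\cite{DeT}. Define
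\begin{align*}
W^k=W^k(\bg)=\bg^{ij}\big(\Gamma_{ij}^k(\bg)-\Gamma_{ij}^k(\tilde g)\big)+W_0^k.
\end{align*}
The smooth vector field $W_0$ is chosen so that $W(\hat g)$ equals
\begin{align*}
\hat W=2r\chi(r)\big(\Div\II(\hat g)-d\tr\II(\hat g)\big)^\sharp.
\end{align*}
As in~\cite{Gia}, the freedom in the gauge serves to meet a compatibility condition. Given diffeomorphisms $\psi(t)$ of $\Sigma$ with $\psi(0)=\id$, consider the auxiliary problem
\begin{gather}
\bg_t=-2\Ric(\bg)+\cL_W\bg,\qquad \bg(0)=\hat g,\notag\\
\bg^\perp=0,\qquad dr(W)=0,\qquad \II(\bg)=\psi^*F(t,\psi_*\bg_\Sigma)\qquad\text{on }\Sigma.\label{aux}
\end{gather}
Mixed boundary conditions of this type go back to~\cite{Shen,P13}. They make $W$ tangent to $\Sigma$ but do not make it vanish there. The diffeomorphisms $\psi(t)$ will compensate for the resulting motion of the boundary. They will solve
\begin{align}\label{transport}
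\psi_t=\nabla_V\psi,\qquad\psi(0)=\id,
\end{align}
for a time-dependent vector field $V$ on $\Sigma$. Thus, $\psi(t)$ is the inverse of the flow of $-V$. Our goal is to achieve $V=W|_\Sigma$.

Embed $\Sigma$ in $\mathbb R^N$, let $\pi$ be the nearest-point projection onto $\Sigma$, and regard $\psi$ as an $\mathbb R^N$-valued function. We may then write
\begin{align*}
\psi^*F(t,\psi_*\gamma)=\cF(t,\psi,\nabla\psi,\gamma),\qquad
\cF(t,y,z,\gamma)=(d\pi_yz)^*F\big(t,(d\pi_yz)_*\gamma\big).
\end{align*}
The function $\cF$ is smooth where $y$ is near $\Sigma$ and $z:T_x\Sigma\to\mathbb R^N$ is such that $d\pi_yz$ is invertible. If $\bg^\perp=0$ on $\Sigma$, then on $\Sigma$
\begin{align*}
\II(\bg)=\frac{\partial_r\bg^\top}{2\bg_{00}^{1/2}},\qquad
dr(W)=\frac{\partial_r\bg_{00}}{2\bg_{00}^2}-\frac{\tr\II(\bg)}{\bg_{00}^{1/2}}+dr(W_0).
\end{align*}
Hence, with $L=\bg^{ij}D_iD_j$, problem~\eqref{aux} is equivalent to
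\begin{gather}
\bg_t=L\bg+Q(\bg,D\bg),\qquad\bg(0)=\hat g,\notag\\
\bg^\perp=0,\qquad\partial_r\bg^\parallel=\mathfrak b(t,\psi,\nabla\psi,\bg)\qquad\text{on }\Sigma,\label{aux2}
\end{gather}
where $Q$ is smooth and
\begin{align*}
\mathfrak b=2\bg_{00}^{1/2}\cF+2\big(\bg_{00}^{3/2}\tr_{\bg^\top}\cF-\bg_{00}^2\,dr(W_0)\big)\,dr\otimes dr.
\end{align*}
Furthermore, the first two boundary conditions in~\eqref{aux} and the Codazzi equation give
\begin{align}\label{Codazzi}
(-2\Ric(\bg)+\cL_W\bg)(\nu,\cdot)|_{T\Sigma}=\bg_\Sigma(D_\nu W^\top,\cdot)-2\big(\Div\II(\bg)-d\tr\II(\bg)\big).
\end{align}
The normal, the divergence and the trace here are those determined by $\bg$. Our choice of $\hat W$ makes the right-hand side vanish for $\bg=\hat g$.

The first lemma solves the auxiliary problem for a given $V$.

\begin{lemma}\label{lem_aux}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item
There is $T_0>0$ with the following property. If $T\le T_0$ and $V$ lies in the unit ball of $C([0,T];C^4(\Sigma))$, then~\eqref{aux}--\eqref{transport} has a unique solution $\bg[V]\in C_T^{2+\alpha}$. This solution and its inverse are bounded in $C_T^{2+\alpha}$ independently of $V$ and $T$, and
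\begin{align}\label{Lip}
\|\bg[V_1]-\bg[V_2]\|_{C_T^{2+\alpha}}\le C\sup_t\|V_1-V_2\|_{C^3(\Sigma)}.
\end{align}
\item
Suppose $\bg\in C_T^{2+\alpha}$ solves~\eqref{aux}, $\psi$ is bounded in $C^{l+2+\alpha}(\Sigma)$, and $\psi_t$ is bounded in $C^{l+\alpha}(\Sigma)$. Then $\nabla^j\bg\in C_T^{2+\alpha}$ on $\cC$ for $j\le l$, and $\bg$ is smooth on $M_0\times[0,T]$. These norms, and all derivatives of $\bg$ on compact subsets of $M_0\times[0,T]$, are controlled by the assumed bounds and by bounds on $\bg^{-1}$ and $(d\psi)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the assumptions of part~2, interpolation shows that $\psi$ is H\"older in $t$ with exponent $\frac{1+\alpha}2$ in $C^{l+1}(\Sigma)$ and with exponent $\frac\alpha2$ in $C^{l+2}(\Sigma)$. Therefore,
\begin{align}\label{psi_Holder}
\nabla^j\psi\in C_T^{1+\alpha},\qquad j\le l+1.
\end{align}
In part~1, this holds with $l=0$, uniformly in $V$.

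Take $h$ with $h(0)=\hat g$ and $\|h-\hat g\|_{C_T^{2+\alpha}}\le R$. Solve
\begin{align*}
v_t-\hat g^{ij}D_iD_jv=(h^{ij}-\hat g^{ij})D_iD_jh+Q(h,Dh),\qquad v(0)=\hat g,
\end{align*}
subject to $v^\perp=0$ and $\partial_rv^\parallel=\mathfrak b(t,\psi,\nabla\psi,h)$ on $\Sigma$. The compatibility conditions in (L) follow from~\eqref{compat}, the equality $dr(\hat W)=0$ and~\eqref{Codazzi}. There is $\delta>0$ such that $\|e\|_{C_T^{1+\alpha}}\le CT^\delta\|e\|_{C_T^{2+\alpha}}$ whenever $e(0)=0$. Consequently, the map $h\mapsto v$ has Lipschitz constant at most $C(R)T^\delta$. The image of $\hat g$ is bounded independently of $R$, $T$ and $V$. Choosing $R$ large and then $T_0$ small, we obtain a contraction of the ball into itself and hence a solution.

The difference of two solutions satisfies a linear problem covered by (L), which yields uniqueness. The equation
\begin{align}\label{psi_diff}
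(\psi_1-\psi_2)_t=\nabla_{V_2}(\psi_1-\psi_2)+d\psi_1(V_1-V_2)
\end{align}
bounds $\psi_1-\psi_2$ in $C^3(\Sigma)$, and its $t$-derivative in $C^2(\Sigma)$, by the right-hand side of~\eqref{Lip}. Thus, (L) yields~\eqref{Lip} as well.

The interior assertions of part~2 follow from the local Schauder estimates, since $\hat g$ is smooth. For the rest, we take difference quotients along the flows of the fields $\chi Z$, where $Z$ is a smooth vector field on $\Sigma$. These flows preserve $r$ and, near $\Sigma$, the splitting in~\eqref{aux2}. Assume the claim is known for derivatives of order less than $j$. The difference quotients of $\nabla^{j-1}\bg$ lie in $C_T^{2+\alpha}$ and solve linear problems of type (L). By the induction hypothesis and~\eqref{psi_Holder}, the coefficients and the data of these problems are uniformly bounded. Passing to the limit, we obtain the claim for $j$.
\end{proof}

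We call $(\bg,\psi)$ a \emph{gauged solution} if it satisfies~\eqref{aux}--\eqref{transport} with $V=W|_\Sigma$, the metric $\bg$ lies in $C_T^{2+\alpha}$, and so does every $\nabla^j\bg$ on $\cC$. A gauged solution determines diffeomorphisms $\phi(t)$ of $M$ through
\begin{align}\label{phi}
\phi_t=-W\circ\phi,\qquad\phi(0)=\id.
\end{align}
On $\Sigma$, they are inverse to $\psi(t)$. The second lemma relates gauged solutions to regular ones. Its proof uses Angenent's device of rescaling time~\cite{Ang} and Hamilton's approach to uniqueness through the harmonic map heat flow~\cite{Ham}.

\begin{lemma}\label{lem_gauge}
\begin{enumerate}
\item
If $(\bg,\psi)$ is a gauged solution with $\alpha=\frac12$, then $g=\phi^*\bg$ is a regular solution to~\eqref{RF} with property~1 of Theorem~\ref{thm_main}.
\item
On a short time interval, every regular solution $g$ equals $\phi^*\bg$ for some gauged solution. The length of this interval and the $C_T^{2+\alpha}$ norm of each $\nabla^j\bg$ are controlled by the $C_T^{2+\alpha}$ norm of $g$ and by finitely many derivatives of $F$ and spatial derivatives of $g_\Sigma$.
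\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\nabla^i(t\partial_t)^j\bg\in C_T^{2+\alpha}$ for all $i$ and $j$. Suppose this holds for all $i$ and all exponents up to $j$. Differentiating the equality $t\psi_t=t\nabla_W\psi$, we see that $\nabla^i(t\partial_t)^{j+1}\psi\in C_T^{1+\alpha}$ for all $i$. The difference quotient argument from Lemma~\ref{lem_aux} now applies to the substitutions $t\mapsto(1-s)t$. By induction on $i$, it gives the claim for $j+1$. Solving~\eqref{aux2} for $\partial_r^2\bg$ repeatedly, we conclude that $\bg$ is smooth on $M\times(0,T]$.

The claim also gives $\|\bg_t(t)\|_{C^{2+\alpha}(M)}\le C/t$. At a fixed time, view $L\bg=\bg_t-Q$ as an elliptic equation. Its coefficients are bounded in $C^{2+\alpha}(M)$, and its Dirichlet data are bounded in every $C^l(\Sigma)$. In addition, $\|Q\|_{C^{2+\alpha}}\le C(1+\|\bg\|_{C^{3+\alpha}})$. Two applications of the elliptic Schauder estimate yield $\|\bg(t)\|_{C^{4+\alpha}}\le C/t$. Interpolating with the $C^{2+\alpha}$ bound, we obtain
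\begin{align*}
\|W(t)\|_{C^{3+1/4}(M)}\le Ct^{-7/8}.
\end{align*}
The right-hand side is integrable. Hence $\phi(t)$ is bounded in $C^{3+1/4}(M)$, and $g(t)$ is bounded in $C^{2+1/4}(M)$. Since $\phi$ and $d\phi$ are Lipschitz in space and time, $g_t=-2\phi^*\Ric(\bg)$ lies in $C_T^{1/4}$. These facts imply $g\in C_T^{2+1/4}$. The maps $\phi(t)|_\Sigma=\psi(t)^{-1}$ are bounded in every $C^l(\Sigma)$, and $\phi$ is smooth on $M_0\times[0,T]$. Finally, $\II(g)=\phi^*\II(\bg)=F(t,g_\Sigma)$. Part~1 follows.

For part~2, we solve
\begin{align*}
\phi_t=\Delta_{g(t),\tilde g}\,\phi-W_0\circ\phi,\qquad\phi(0)=\id,\qquad\phi(\Sigma)\subset\Sigma,\qquad (d\phi(\nu))^\top=0,
\end{align*}
where $\Delta_{g(t),\tilde g}$ is the tension field and $\nu$ is the normal of $g(t)$. Extend the product collar beyond $\Sigma$, and write $\phi=\exp^{\tilde g}Z$. The equation expresses $Z_t-g^{ij}D_iD_jZ$ as a smooth function of $(g,Dg,Z,DZ)$. The boundary conditions say that $dr(Z)=0$ and that $(D_\nu Z)^\top$ is a smooth function of $(\nu,Z)$. At $t=0$, we have $Z=0$ and $Z_t=-\hat W$. On $\Sigma$, the Codazzi and Ricci flow equations give
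\begin{align*}
\hat W=0,\qquad D_\nu\hat W=2\big(\Ric(\hat g)(\nu,\cdot)^\sharp\big)^\top=(\nu_t)^\top|_{t=0}.
\end{align*}
Thus, both boundary conditions and their first $t$-derivatives hold at $t=0$. The contraction argument of Lemma~\ref{lem_aux} produces a unique solution $Z\in C_T^{2+\alpha}$ for small $T$. Then (L) with $s=1+\alpha$ shows that $Z\in C_T^{3+\alpha}$.

For small $t$, the map $\phi(t)$ is a diffeomorphism of $M$. Set $\bg=\phi_*g\in C_T^{2+\alpha}$ and $\psi=(\phi|_\Sigma)^{-1}$. The naturality of the tension field implies~\eqref{phi}, and so~\eqref{aux}--\eqref{transport} hold with $V=W|_\Sigma$.

It remains to gain tangential derivatives. Assume $\nabla^j\bg\in C_T^{2+\alpha}$ for $j\le l$. Because $\psi$ is an isometry from $\bg_\Sigma$ to $g_\Sigma$, in local coordinates
\begin{align*}
\partial_a\partial_b\psi^c=\Gamma_{ab}^e(\bg_\Sigma)\,\partial_e\psi^c-(\Gamma^c_{ef}(g_\Sigma)\circ\psi)\,\partial_a\psi^e\,\partial_b\psi^f.
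\end{align*}
The metric $g_\Sigma$ is smooth, so this identity bounds $\psi$ in $C^{l+3+\alpha}(\Sigma)$. Equation~\eqref{transport} bounds $\psi_t$ in $C^{l+1+\alpha}(\Sigma)$. Lemma~\ref{lem_aux} now gives $\nabla^{l+1}\bg\in C_T^{2+\alpha}$, which completes the induction.
\end{proof}

The third lemma shows where $S$ comes from. Put $\Pi=(d\psi)^{-1}d\pi_\psi:\mathbb R^N\to T_x\Sigma$. Let $\bar S(\xi)$ and $\bar B(\xi)$ be the pullbacks by $\psi(t)$ of $S$ and $B$, evaluated at the metric $\psi_*\bg_\Sigma$.

\begin{lemma}\label{lem_W}
Let $\bg$ and $\psi$ be as in part~2 of Lemma~\ref{lem_aux}. There exist smooth functions $R$, $\Phi_1$ and $\Phi_2$ such that
\begin{align}
W^\top_t&=D_i(\bg^{ij}D_jW^\top)+R(\bg,D\bg,D^2\bg)&&\text{on }\cC\setminus\Sigma,\label{W_eq}\\
\bg^{0j}D_jW^\top&=\Phi_2(t,\psi,\nabla\psi,\bg)\nabla^2\psi+\Phi_1(t,\psi,\nabla\psi,\bg,\nabla\bg)&&\text{on }\Sigma.\label{W_BC}
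\end{align}
For $\xi\in T^*\Sigma$ and $\omega\in\mathbb R^N$,
\begin{align}\label{Phi2}
\Phi_2(\xi\otimes\xi\otimes\omega)=2(\bg^{00})^{1/2}\bar S(\xi)\Pi\omega.
\end{align}
\end{lemma}

\begin{proof}
The variation formula for the Christoffel symbols gives
\begin{align*}
W_t^k=(\bg^{ij})_t\big(\Gamma^k_{ij}(\bg)-\Gamma^k_{ij}(\tilde g)\big)+\bg^{kl}\big(\Div\bg_t-\tfrac12d\tr\bg_t\big)_l.
\end{align*}
By the contracted Bianchi identity, the last term is the $k$th component of $\Delta_{\bg}W+\Ric(\bg)(W,\cdot)^\sharp$. Since $W$, $DW$ and $\bg_t$ are smooth functions of $(\bg,D\bg,D^2\bg)$, we arrive at~\eqref{W_eq}.

The left-hand side of~\eqref{Codazzi} vanishes because $\bg^\perp=0$ on $\Sigma$ at all times. Also, $\nu=(\bg^{00})^{1/2}\partial_r$. Therefore,
\begin{align*}
\bg^{0j}D_jW^\top=2(\bg^{00})^{1/2}(\Div\cF-d\tr\cF)^\sharp,
\end{align*}
and the chain rule yields~\eqref{W_BC}. Changing $z=d\psi$ to $d\psi+s\,\xi\otimes\omega$ changes $d\pi_\psi z$ to $d\psi\circ(\id+s\,\xi\otimes\Pi\omega)$. Hence the derivative of $\cF$ with respect to $z$ in the direction $\xi\otimes\omega$ is the tensor $p(\xi,\Pi\omega)$ from~\eqref{def_S}, formed with the pullback of $F$ by $\psi$. This proves~\eqref{Phi2}.
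\end{proof}

The last lemma is the central estimate of the paper. To state it, we need further notation. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product over $M$ or $\cC$, and $(\cdot,\cdot)_\Sigma$ for the product over $\Sigma$. On $\cC$, we use the norms
\begin{align*}
\|v\|_{j,s}^2=\sum_{i\le j}\int_{-\ell}^0\|D^iv\|^2_{H^s(\{r\}\times\Sigma)}\,dr.
\end{align*}
They satisfy $\|v\|_{j,s+1}\le C\|v\|_{j+1,s}$ and the trace inequalities
\begin{align}\label{trace}
\|v\|_{H^{s+1/2}(\Sigma)}\le C\|v\|_{1,s},\qquad\|v\|^2_{H^{s/2}(\Sigma)}\le C\|v\|_{0,s}\|v\|_{1,0}.
\end{align}
Let $\cT$ be the class of fields $v$ on $\cC\times[0,T]$ such that every $\nabla^jv$ is continuous.

Operators on $\Sigma$ will act on $\cC$ slice by slice. We use the standard calculus of pseudodifferential operators of type $(1,0)$; see~\cite[Section~18.1]{Hor}. In particular, the commutator of operators of orders $m$ and $m'$ has order $m+m'-1$ if one of them has scalar principal symbol. We also need the sharp G\aa rding inequality for systems~\cite{LN,Hor}: if the principal symbol of a fourth-order operator $\mathcal Q$ on $\Sigma$ has nonnegative Hermitian part, then
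\begin{align}\label{Garding}
\mathrm{Re}\,(\mathcal QX,X)_\Sigma\ge-C\|X\|^2_{H^{3/2}(\Sigma)}.
\end{align}
The constants in these results depend on finitely many seminorms of the symbols.

Let $I_\epsilon$ be Friedrichs mollifiers on vector fields on $\Sigma$, built from convolutions in charts. Set $J_\epsilon=I_\epsilon^*I_\epsilon$ for $\epsilon\in(0,1]$, and $J_0=I_0=\id$. The families $I_\epsilon$ and $J_\epsilon$ are bounded in the class of operators of order~0, and their symbols are scalar up to bounded families of order $-1$. The operators $J_\epsilon$ are smoothing for $\epsilon>0$ and converge strongly to the identity on each $H^s(\Sigma)$.

Assume $\bg\in C_T^{2+\alpha}$ solves~\eqref{aux}. Suppose $\psi$ has been extended to $\cC$ so that it maps each slice diffeomorphically onto $\Sigma$. The symbols $d\psi$ and $\Pi$ are understood slice by slice. Let $V$ be a vector field on $\cC$ tangent to the slices. We require that
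\begin{align}\label{background}
\bg,\ D\bg,\ \bg_t,\ \psi,\ D\psi,\ \psi_t,\ D\psi_t,\ V,\ DV\in\cT
\end{align}
and that $(t,\psi_*\bg_\Sigma)$ stay in a compact subset of $\cU$. Fix $J=J_\epsilon$ with $\epsilon\in[0,1]$, and consider the system
\begin{align}
u_t-Lu&=f_0&&\text{on }M,\notag\\
\omega_t-\nabla_V\omega-d\psi(Jw)&=f_1&&\text{on }\cC,\notag\\
w_t-D_iq^i=f_2,\qquad q^i-\bg^{ij}D_jw&=f_3^i&&\text{on }\cC\setminus\Sigma,\label{lin}\\
u^\perp=0,\qquad\partial_ru^\parallel=b,\qquad q^0-\Phi_2\nabla^2\omega&=f_4&&\text{on }\Sigma.\notag
\end{align}
Here, $u\in C_T^{2+\alpha}$ and $b\in C^1(\cC\times[0,T])$ are symmetric 2-tensors, $\omega$ takes values in $\mathbb R^N$, and the vectors $w$ and $q^i$ are tangent to the slices. We assume that $\omega,D\omega,\omega_t,D\omega_t,w,Dw,q\in\cT$, that $w$ and $q$ are smooth off $\Sigma$, and that $f_2$ is bounded. The fields $b$, $\omega$, $w$ and $q$ must vanish near $r=-\ell$. Given a number $\kappa\ge0$, set
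\begin{align*}
E=\kappa+\|u\|^2_{H^1(M)}+\|\omega\|_{1,1}^2,\qquad\cD=E+\|u\|^2_{H^2(M)}+\|u_t\|^2.
\end{align*}

\begin{lemma}\label{lem_energy}
Suppose Hypothesis~\ref{hyp} holds. Assume that, at all times and for every $\eta>0$,
\begin{gather}
\|f_0\|^2\le\eta\cD+C_\eta E,\qquad\|b\|_{1,0}^2\le CE,\qquad\|w\|^2\le C\big(\kappa+\|u\|_{H^1(M)}^2\big),\notag\\
\|b_t\|^2+\|w\|_{1,0}^2+\|f_1\|_{1,1}^2+\|f_2\|^2+\|f_3\|_{0,1}^2+\|f_4\|^2_{H^{1/2}(\Sigma)}\le C\cD.\label{assump}
\end{gather}
Then $E(t)\le C'E(0)$ on $[0,T]$. Apart from the fixed data, $C'$ depends only on the constants in~\eqref{assump}, the compact subset of $\cU$, and bounds for $\|\bg\|_{C_T^{2+\alpha}}$, $\bg^{-1}$, $(d\psi)^{-1}$ and the first $k_0$ tangential derivatives of the fields~\eqref{background}. The number $k_0$ is determined by $d$. In particular, $C'$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
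Put $a(v,v')=\int\bg^{ij}\langle D_iv,D_jv'\rangle$.

\emph{Step 1: the estimate for $u$.} Let $c=\bg^{00}b$. Multiply the first equation in~\eqref{lin} by $u_t$ and integrate. Since $\bg^\perp$ and $u_t^\perp$ vanish on $\Sigma$,
\begin{align*}
\|u_t\|^2+\frac12\frac d{dt}a(u,u)=(f_0,u_t)+(c,u_t)_\Sigma+O\big(\|Du\|^2+\|Du\|\|u_t\|\big).
\end{align*}
Integration in $r$ shows that
\begin{align*}
(c,u_t)_\Sigma=(\partial_rc,u_t)-(c_t,\partial_ru)+\frac d{dt}(c,\partial_ru).
\end{align*}
The time-integrated forms of these identities are justified by mollifying $u$ and $b$ in $t$. Next,
\begin{align*}
|(c,\partial_ru)|\le\tfrac14a(u,u)+C\|b\|^2,\qquad\|b(t)\|^2\le\|b(0)\|^2+2\int_0^t\|b\|\|b_t\|.
\end{align*}
The elliptic estimate for the Dirichlet and Neumann problems gives
\begin{align*}
\|u\|_{H^2}\le C\big(\|u_t\|+\|f_0\|+\|b\|_{1,0}+\|u\|_{H^1}\big).
\end{align*}
Combining these facts with~\eqref{assump}, we find
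\begin{align*}
\|u(t)\|_{H^1}^2+\int_0^t\cD\le CE(0)+C\int_0^t\big(\|f_0\|^2+E^{1/2}\cD^{1/2}\big).
\end{align*}
Choose $\eta$ small and absorb $\cD$ on the left. The result is
\begin{align}\label{step1}
\|u(t)\|_{H^1}^2+\int_0^t\cD\le CE(0)+C\int_0^tE.
\end{align}

\emph{Step 2: an energy for $\omega$.} Set $X=\Pi\omega$ and $\omega'=\omega-d\psi(X)$. Because $\Pi\,d\psi=\id$,
\begin{align*}
X_t=\nabla_VX+Jw+e_1,\qquad\omega'_t=\nabla_V\omega'+e_2,\qquad\|e_1\|^2_{1,1}+\|e_2\|^2_{1,1}\le C\cD.
\end{align*}
The slices are closed manifolds, so $\nabla_V$ is skew-adjoint up to a bounded function. It follows that
\begin{align}\label{easy}
\frac d{dt}\big(\|X\|_{1,0}^2+\|\omega'\|_{1,1}^2\big)\le C\cD.
\end{align}
Use $\hat g_\Sigma$ to regard $\bar B$, computed at $r=0$, as a positive self-adjoint endomorphism. Let $A(t)$ be the first-order operator on $\Sigma$ obtained from the symbol $|\xi|\bar B(\xi)^{1/2}$ by a fixed quantization. It is real and elliptic, and $A_t$ is bounded in the class of first-order operators. With $Y=AX$, the quantity
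\begin{align*}
\mathcal N=\tfrac12a(Y,Y)+\|X\|_{1,0}^2+\|\omega'\|_{1,1}^2
\end{align*}
is comparable to $\|\omega\|_{1,1}^2$, and $\|Y\|^2_{1,0}\le C\mathcal N$. We have
\begin{align*}
Y_t=\nabla_VY+AJw+e_3,\qquad e_3=A_tX+[A,\nabla_V]X+Ae_1.
\end{align*}
The operator $[A,\nabla_V]$ and its $r$-derivative have order~1. Hence $\|e_3\|^2_{1,0}\le C\cD$ and $\|Y_t\|^2\le C\cD$. Integration by parts along the slices gives $|a(\nabla_VY,Y)|\le C\|Y\|_{1,0}^2$.

Define $\zeta=JA^*Y$. The operators $AJ$ and $JA^*$ commute with $\partial_r$. Their commutators with functions have order~0, and their commutators with tangential derivatives have order~1. Therefore, $a(AJw,Y)$ differs from $a(w,\zeta)$ by at most $C\|w\|_{1,0}\|Y\|_{1,0}$. We conclude that
\begin{align}\label{step2}
\frac12\frac d{dt}a(Y,Y)\le a(w,\zeta)+C\cD.
\end{align}

\emph{Step 3: the cancellation.} The term $a(w,\zeta)$ contains one derivative more than $\cD$ controls. To remove it, we test the equation for $w$ against $\zeta$. Integrating over $\{r\le-\delta\}$ and letting $\delta$ tend to~0, we obtain, in time-integrated form,
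\begin{align}\label{step3}
\frac d{dt}(w,\zeta)=-a(w,\zeta)+(w,\zeta_t)+(f_2,\zeta)-(f_3^i,D_i\zeta)+(q^0,\zeta)_\Sigma.
\end{align}
The bounds on $Y$ and $Y_t$ imply
\begin{align*}
\|\zeta\|^2+\|D\zeta\|^2_{0,-1}+\|\zeta\|^2_{H^{-1/2}(\Sigma)}\le C\mathcal N,\qquad\|\zeta_t\|^2_{0,-1}\le C\cD.
\end{align*}
Thus, the second, third and fourth terms on the right of~\eqref{step3} are at most $C\cD$.

By~\eqref{Phi2}, we have $q^0=-PX+e_4$ on $\Sigma$. Here, $P$ is a second-order differential operator with principal symbol $2(\bg^{00})^{1/2}\bar S(\xi)$, and $e_4-f_4$ is of first order in $\omega$. In view of~\eqref{trace}, $\|e_4\|^2_{H^{1/2}(\Sigma)}\le C\cD$. Moreover, $A^*AJP-I_\epsilon^*A^*API_\epsilon$ has order~3 uniformly in $\epsilon$. Consequently,
\begin{align*}
(q^0,\zeta)_\Sigma\le-(A^*AP\,I_\epsilon X,I_\epsilon X)_\Sigma+C\cD.
\end{align*}
The principal symbol of $A^*AP$ is $2(\bg^{00})^{1/2}|\xi|^2\bar B\bar S$. Hypothesis~\ref{hyp} says that its Hermitian part is nonnegative. Inequalities~\eqref{Garding} and~\eqref{trace} now yield $(q^0,\zeta)_\Sigma\le C\cD$.

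Adding~\eqref{easy}, \eqref{step2} and~\eqref{step3}, we get $\frac d{dt}\big(\mathcal N+(w,\zeta)\big)\le C\cD$. Since $|(w,\zeta)|\le\frac12\mathcal N+C\|w\|^2$, it follows that
\begin{align*}
\|\omega(t)\|_{1,1}^2\le C\Big(E(0)+\|u(t)\|^2_{H^1}+\int_0^t\cD\Big).
\end{align*}
Together with~\eqref{step1}, this gives $E(t)\le CE(0)+C\int_0^tE$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The argument for existence}

We will use the Moser inequalities on $\Sigma$; see~\cite[Chapter~13]{Tay}. For $s\ge0$ and a smooth function $\Upsilon$, they read
\begin{align}
\|\nabla^iv\otimes\nabla^jv'\|_{H^s}&\le C\big(\|v\|_{L^\infty}\|v'\|_{H^{s+i+j}}+\|v\|_{H^{s+i+j}}\|v'\|_{L^\infty}\big),\notag\\
\|\Upsilon(v)\|_{H^s}&\le C(1+\|v\|_{H^s}).\label{Moser}
\end{align}
In the second line, $C$ depends on a compact subset of the domain of $\Upsilon$ that contains the values of $v$.

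\begin{proof}[Proof of Theorem~\ref{thm_main}: existence and property~1]
Take $\alpha=\frac12$ and a large integer $k$, to be chosen in terms of $d$. Decrease the number $T_0$ of Lemma~\ref{lem_aux} so that $(t,\psi_*\bg_\Sigma)$ stays in a fixed compact subset of $\cU$ for all $V$ allowed in that lemma. Since $\hat W$ vanishes on $\Sigma$, all the solutions $\bg[V]$ satisfy
\begin{align}\label{W_small}
|W|\le Ct^{1/2}\qquad\text{on }\Sigma.
\end{align}

Fix $\epsilon>0$. Consider the map
\begin{align*}
V\mapsto\frac{J_\epsilon W}{\max\{1,\|J_\epsilon W\|_{C^k(\Sigma)}\}},\qquad W=W(\bg[V])|_\Sigma,
\end{align*}
where the denominator is computed at each time. It sends the unit ball of $C([0,T_0];C^k(\Sigma))$ to itself and is continuous by~\eqref{Lip}. Its image is bounded in $C^{1/2}([0,T_0];C^{k+1}(\Sigma))$ and hence precompact. Schauder's theorem provides a fixed point $V$. This field is bounded in every $C^l(\Sigma)$. By Lemma~\ref{lem_aux}, all tangential derivatives of $\bg=\bg[V]$ lie in $C_{T_0}^{2+\alpha}$, and those of order at most $k-3$ are bounded there independently of $\epsilon$.

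Let $T_\epsilon\in(0,T_0]$ be the largest number such that $\|J_\epsilon W\|_{C^k(\Sigma)}\le1$ on $[0,T_\epsilon]$. On this interval, $V=J_\epsilon W$. Extend $V$ to $\cC$ as $J_\epsilon W^\top$, and extend $\psi$ by solving~\eqref{transport} on each slice. Then~\eqref{background} holds. The operators $J_\epsilon$ are uniformly bounded on Sobolev spaces. We may therefore choose $k$ so that the fields~\eqref{background} have $k_0+4$ tangential derivatives bounded independently of $\epsilon$. On the region where $\chi\ne1$, the interior estimates bound all derivatives of $\bg$, and hence of $V$ and $\psi$, independently of $\epsilon$.

Let $m\ge4$ be even, and put $\Lambda=(1+\nabla^*\nabla)^{m/2}$. We apply Lemma~\ref{lem_energy} with $\kappa=1$ to
\begin{gather*}
u=\chi\Lambda\bg,\qquad\omega=\chi\Lambda\psi,\qquad w=\chi\Lambda W^\top,\\
q^i=\chi\Lambda(\bg^{ij}D_jW^\top),\qquad b=\chi\Lambda\mathfrak b(t,\psi,\nabla\psi,\bg).
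\end{gather*}
Below, $\mathcal A\lesssim\mathcal B$ means $\mathcal A\le C(1+\mathcal B)$, where $C$ may depend on $m$ but not on $\epsilon$. The ellipticity of $\Lambda$ and the interior bounds give
\begin{align}\label{equiv}
\|\bg\|_{j,m}\lesssim\|u\|_{H^j}\quad(j=1,2),\qquad\|\bg_t\|_{0,m}\lesssim\|u_t\|,\qquad\|\psi\|_{1,m+1}\lesssim\|\omega\|_{1,1}.
\end{align}
Applying~\eqref{Moser} on the slices, we find
\begin{align*}
\|w\|_{j,0}+\|W\|_{j,m}+\|V\|_{j,m}&\lesssim\|\bg\|_{j+1,m}\qquad(j=0,1),\\
\|\psi_t\|_{0,m+1}&\lesssim\|\psi\|_{1,m+1}+\|V\|_{1,m},\\
\|b\|_{1,0}&\lesssim\|\psi\|_{1,m+1}+\|\bg\|_{1,m},\\
\|b_t\|&\lesssim\|\psi_t\|_{0,m+1}+\|\psi\|_{0,m+1}+\|\bg_t\|_{0,m}+\|\bg\|_{0,m}.
\end{align*}
According to~\eqref{aux2}, \eqref{transport} and Lemma~\ref{lem_W}, system~\eqref{lin} holds with
\begin{align*}
f_0&=[\chi\Lambda,L]\bg+\chi\Lambda Q,\\
f_1&=\chi\big(\Lambda\nabla_V\psi-\nabla_V\Lambda\psi-\nabla_{\Lambda V}\psi\big)+\chi\,d\psi\big([\Lambda,J_\epsilon]W^\top\big),\\
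f_2&=[\chi\Lambda,D_i](\bg^{ij}D_jW^\top)+\chi\Lambda R,\\
f_3^i&=[\chi\Lambda,\bg^{ij}D_j]W^\top,\\
f_4&=[\Lambda,\Phi_2\nabla^2]\psi+\Lambda\Phi_1.
\end{align*}
The leading terms cancel in each commutator. In particular, $[\chi\Lambda,D_i]$ is a tangential operator of order $m$, and $[\Lambda,J_\epsilon]$ has order $m-1$ uniformly in $\epsilon$. The first bracket in $f_1$ is a sum of contractions of $\nabla^iV\otimes\nabla^j\psi$ with $i\le m-1$, $j\le m$ and $i+j\le m+1$. We expand by the Leibniz rule and apply~\eqref{Moser}, taking for $v$ and $v'$ low-order derivatives that are already known to be bounded. This yields
\begin{align*}
\|f_0\|&\lesssim\|\bg\|_{2,m-1}+\|\bg\|_{1,m},\\
\|f_1\|_{1,1}&\lesssim\|\psi\|_{1,m+1}+\|V\|_{1,m}+\|W\|_{1,m},\\
\|f_2\|+\|f_3\|_{0,1}&\lesssim\|\bg\|_{2,m}+\|W\|_{1,m},\\
\|f_4\|_{H^{1/2}(\Sigma)}&\lesssim\|\psi\|_{H^{m+3/2}(\Sigma)}+\|\bg\|_{H^{m+3/2}(\Sigma)}\lesssim\|\psi\|_{1,m+1}+\|\bg\|_{2,m}.
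\end{align*}
Since $\|\bg\|_{2,0}$ is bounded, interpolation gives $\|\bg\|_{2,m-1}\le\eta\|\bg\|_{2,m}+C_\eta$. In view of~\eqref{equiv}, all the inequalities~\eqref{assump} hold.

The number $E(0)$ is determined by the initial data. Lemma~\ref{lem_energy} therefore bounds $\|W\|_{0,m}$ on $[0,T_\epsilon]$ independently of $\epsilon$. As $m$ is arbitrary, the second inequality in~\eqref{trace} shows that
\begin{align}\label{W_high}
\|W(t)\|_{H^s(\Sigma)}\le C_s,\qquad t\in[0,T_\epsilon],~s\ge0.
\end{align}
Interpolating between~\eqref{W_small} and~\eqref{W_high}, we obtain $\|J_\epsilon W\|_{C^k(\Sigma)}\le Ct^{1/4}$ on $[0,T_\epsilon]$. If $T_\epsilon<T_0$, the left-hand side equals~1 at $t=T_\epsilon$. Hence $T_\epsilon\ge T$ for some $T>0$ independent of $\epsilon$.

On $[0,T]$, estimate~\eqref{W_high} bounds $V$, $\psi$ and $\psi_t$ in every $C^l(\Sigma)$. Lemma~\ref{lem_aux} then bounds every $\nabla^j\bg$ in $C_T^{2+\alpha}$. By the Arzel\`a--Ascoli theorem, we may pass to the limit along a sequence $\epsilon\to0$. The limit is a gauged solution, and Lemma~\ref{lem_gauge} turns it into the required $g$. Note that $(t,g_\Sigma(t))$ takes values in $\cU$ for all $t\in[0,T]$.
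\end{proof}

\subsection{The argument for uniqueness and the symmetric case}

\begin{proof}[Proof of Theorem~\ref{thm_main}: properties~2 and~3]
We start with property~3. On a short interval, Lemma~\ref{lem_gauge} represents $g$ and $g'$ by gauged solutions $(\bg_1,\psi_1)$ and $(\bg_2,\psi_2)$. They correspond to $F$ and $F+\Xi$, respectively. Put $W_i=W(\bg_i)$, and extend $\psi_i$ to $\cC$ by solving~\eqref{transport} with $V=W_i^\top$. Fix a small $t_1>0$. We apply Lemma~\ref{lem_energy} on $[0,t_1]$ with
\begin{gather*}
\bg=\bg_1,\qquad\psi=\psi_1,\qquad V=W_2^\top,\qquad J=\id,\qquad\kappa=\|\Xi\|^2_{C^2(\Sigma\times[0,t_1])},\\
u=\bg_1-\bg_2,\qquad\omega=\chi(\psi_1-\psi_2),\qquad w=\chi(W_1-W_2)^\top,\\
q^i=\chi(\bg_1^{ij}D_jW_1^\top-\bg_2^{ij}D_jW_2^\top),\qquad b=\chi(\mathfrak b^{(1)}-\mathfrak b^{(2)}).
\end{gather*}
The superscript in parentheses indicates the problem and the solution for which a function is evaluated. Formula~\eqref{psi_diff} says that $f_1=0$. The remaining terms in~\eqref{lin} are
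\begin{align*}
f_0&=(\bg_1^{ij}-\bg_2^{ij})D_iD_j\bg_2+Q^{(1)}-Q^{(2)},\\
f_2&=\chi(R^{(1)}-R^{(2)})-\chi'(\bg_1^{0j}D_jW_1^\top-\bg_2^{0j}D_jW_2^\top),\\
f_3^i&=\chi(\bg_1^{ij}-\bg_2^{ij})D_jW_2^\top-\chi'\bg_1^{i0}(W_1-W_2)^\top,\\
f_4&=(\Phi_2^{(1)}-\Phi_2^{(2)})\nabla^2\psi_2+\Phi_1^{(1)}-\Phi_1^{(2)}.
\end{align*}
For small $t_1$, both metrics are close to $\hat g$, and both maps are $C^1$-close to the identity on each slice. The mean value theorem thus applies to all the differences above. The tensor $\Xi$ enters $b$ linearly and without derivatives, and it enters $f_4$ linearly and with at most one derivative. Consequently,
\begin{align*}
\|f_0\|+\|w\|&\le C\|u\|_{H^1},\\
\|w\|_{1,0}+\|f_2\|+\|f_3\|_{0,1}&\le C\|u\|_{H^2},\\
\|f_4\|_{H^{1/2}(\Sigma)}&\le C\big(\kappa^{1/2}+\|\omega\|_{H^{3/2}(\Sigma)}+\|u\|_{H^{3/2}(\Sigma)}\big),\\
\|b\|_{1,0}&\le CE^{1/2},\\
\|b_t\|&\le C\big(E^{1/2}+\|u_t\|+\|\omega_t\|_{0,1}\big).
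\end{align*}
The equation for $\omega$ gives $\|\omega_t\|_{0,1}\le C(\|\omega\|_{1,1}+\|w\|_{1,0})$. Hence~\eqref{assump} holds, and $E(t_1)\le CE(0)=C\kappa$. Because $(\bg_1)_\Sigma=\psi_1^*g_\Sigma$ and $(\bg_2)_\Sigma=\psi_2^*g'_\Sigma$,
\begin{align*}
\|g_\Sigma-g'_\Sigma\|_{L^2}\le C\|\psi_2^*g_\Sigma-(\bg_2)_\Sigma\|_{L^2}\le C\big(\|\omega\|_{H^1(\Sigma)}+\|u\|_{L^2(\Sigma)}\big)\le CE^{1/2}.
\end{align*}
This proves~\eqref{stab}. The constants involve a number of tangential derivatives determined by $d$. Their stated dependence follows from part~2 of Lemma~\ref{lem_gauge}.

If $\Xi=0$, then $E=0$ and $\bg_1=\bg_2$. The diffeomorphisms~\eqref{phi} then agree too, and $g'=g$ for a short time. Suppose the maximal interval $[0,t_0]$ on which $g'=g$ ends before either solution does. Push both solutions and $F$ forward by the diffeomorphism that property~1 provides at $t_0$. We obtain two regular solutions starting from the same smooth metric. Hypothesis~\ref{hyp} holds for the new problem because $(t_0,g_\Sigma(t_0))$ takes values in $\cU$. The solutions must therefore agree beyond $t_0$. This contradiction establishes property~2.
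\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sym}]
Replace $F(t,\gamma)$ by the average of $\theta^*F(t,\theta_*\gamma)$ over $\theta\in G$. This makes $F$ equivariant and does not change its values on invariant metrics. Choose $\tilde g$ invariant, so that $W_0$ is invariant as well.

The boundary consists of finitely many orbits. Hence the space $\mathcal V$ of invariant vector fields on $\Sigma$ is finite-dimensional. Equip it with the $C^4$ norm. If $V$ lies in the unit ball of $C([0,T];\mathcal V)$, then $\psi$ is equivariant, and $\bg[V]$ is invariant by the uniqueness in Lemma~\ref{lem_aux}. Thus, $W(\bg[V])|_\Sigma$ takes values in $\mathcal V$. We have~\eqref{W_small}, and~\eqref{Lip} implies
\begin{align*}
|W(\bg[V_1])-W(\bg[V_2])|\le CT^{1/2}\sup_t\|V_1-V_2\|_{C^3(\Sigma)}.
\end{align*}
All norms on $\mathcal V$ are equivalent. For small $T$, the map $V\mapsto W(\bg[V])|_\Sigma$ is therefore a contraction of the unit ball into itself. Its fixed point is bounded in every $C^l(\Sigma)$, so Lemma~\ref{lem_aux} yields an invariant gauged solution. Lemma~\ref{lem_gauge} produces an invariant regular solution with property~1.

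Conversely, let $g$ be an invariant regular solution. The map $\phi$ from part~2 of Lemma~\ref{lem_gauge} is equivariant because it is unique. For small $T$, the corresponding field $W|_\Sigma$ lies in the unit ball of $C([0,T];\mathcal V)$ and is a fixed point of our contraction. This gives uniqueness for a short time. The continuation argument from the preceding proof applies whenever one of the two solutions has property~1 with equivariant diffeomorphisms. In particular, it applies to the solution just constructed and to smooth solutions.
\end{proof}

\begin{remark}
The following formal computation motivates Lemma~\ref{lem_energy}. Freeze the coefficients in~\eqref{lin}, take $V=0$ and $J=\id$, and look for modes proportional to $e^{\tau t+i\xi\cdot x}$. The equations for $X=\Pi\omega$ and $w$ reduce to
\begin{align*}
\tau\sqrt{\tau+|\xi|^2}\,X=-2S(\xi)X.
\end{align*}
For large $|\xi|$, the rate $\tau$ is close to an eigenvalue of $-2S(\xi)/|\xi|$. Thus, the boundary diffeomorphisms obey an evolution equation of first order, which lies outside the standard parabolic theory. In Theorem~\ref{thm_sym}, these diffeomorphisms range over a finite-dimensional group, and high frequencies are absent.
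\end{remark}

\section{Ill-posedness on nonconvex boundaries}\label{sec_ill}

This section shows that Hypothesis~\ref{hyp} cannot be dropped from Theorem~\ref{thm_main}. The proof adapts the method of oscillatory solutions due to Lax~\cite{Lax}; cf.~\cite{Met}.

\begin{theorem}\label{thm_ill}
Let $g$ be a smooth solution to~\eqref{RF} on $M\times[0,T]$. Suppose $S(0,\hat g_\Sigma(x_0),\xi)$ has an eigenvalue with negative real part for some $x_0\in\Sigma$ and $\xi\in T^*_{x_0}\Sigma$. Then, for every $k\in\mathbb N$, there exist $T'\in(0,1/k)$ and a smooth Ricci flow $g'$ on $M\times[0,T']$ with the following properties:
\begin{enumerate}
\item
We have $g'(0)=\hat g$ and $\|g'-g\|_{C^k(M\times[0,T'])}<1/k$.
\item
The tensor field $\Xi(t)=\II(g'(t))-F(t,g'_\Sigma(t))$ satisfies
\begin{align*}
\|g'_\Sigma(T')-g_\Sigma(T')\|_{L^2(\Sigma)}>k\,\|\Xi\|_{C^k(\Sigma\times[0,T'])}.
\end{align*}
\end{enumerate}
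For the boundary condition~\eqref{Robin}, the assumption on $S$ holds whenever $K(0)$ has a negative eigenvalue at some point.
\end{theorem}

\begin{proof}
We verify the last assertion first. Suppose $K(0)(X,X)<0$. Since $d\ge3$, there is $\xi\ne0$ with $\xi(X)=0$. By~\eqref{S_Robin}, $S$ preserves $\ker\xi$ and acts there as the self-adjoint operator of the form $|\xi|^2K(0)$. It must have a negative eigenvalue.

\emph{Step 1: reduction to a linear problem.} In this proof, $W$ is the DeTurck field with background metric $g(t)$ and $W_0=0$. The normal $\nu$ and the splitting of tensors along $\Sigma$ are those of $g(t)$. Let $\Theta$ be a smooth symmetric tensor field on $\Sigma\times[0,T']$ that vanishes for $t$ in some interval $[0,\delta]$. Consider problem~\eqref{aux} with its last condition replaced by
\begin{align*}
\II(\bg)=F(t,\bg_\Sigma)+\epsilon\Theta.
\end{align*}
For $\epsilon=0$, it is solved by $\bg=g$. The computation that led to~\eqref{aux2}, carried out in the collar of $g(t)$, shows that the derivative $u$ of $\bg$ at $\epsilon=0$ must satisfy $u(0)=0$ and
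\begin{gather}
u_t=\Delta_Lu\qquad\text{on }M,\notag\\
u^\perp=0,\quad(D_\nu u)^\top=2\Theta+c_1u,\quad(D_\nu u)(\nu,\nu)=2\tr\Theta+c_2u\qquad\text{on }\Sigma.\label{lin_ill}
\end{gather}
Here, $\Delta_L$ is the Lichnerowicz Laplacian of $g(t)$, and $c_1,c_2$ are smooth bundle maps. This problem is of type (L). Apply the implicit function theorem to $\bg-g$ in H\"older spaces of tensors vanishing for $t\le\delta$. Together with parabolic regularity, it yields solutions $\bg^\epsilon$ for small $\epsilon$ that are smooth in all variables, including $\epsilon$.

Pulling $\bg^\epsilon$ back by~\eqref{phi}, we obtain smooth Ricci flows $g^\epsilon$ with $g^\epsilon(0)=\hat g$ and $g^0=g$. Define, on $\Sigma$,
\begin{gather*}
\beta(u)=\big((\Div u-\tfrac12d\tr u)^\sharp\big)^\top,\qquad X=\int_0^t\beta(u),\\
\mathcal PX=\cL_X\II(g)-F'(t,g_\Sigma)(\cL_Xg_\Sigma).
\end{gather*}
The $\epsilon$-derivative of $\phi|_\Sigma$ at $\epsilon=0$ is $-X$. Therefore,
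\begin{align*}
\frac\partial{\partial\epsilon}g^\epsilon_\Sigma\Big|_{\epsilon=0}=u^\top-\cL_Xg_\Sigma,\qquad
\frac\partial{\partial\epsilon}\big(\II(g^\epsilon)-F(t,g^\epsilon_\Sigma)\big)\Big|_{\epsilon=0}=\Theta-\mathcal PX.
\end{align*}
It suffices to find $T'<1/k$ and a complex-valued $\Theta$ for which
\begin{align}\label{goal}
\|(u^\top-\cL_Xg_\Sigma)(T')\|_{L^2(\Sigma)}>2k\,\|\Theta-\mathcal PX\|_{C^k(\Sigma\times[0,T'])}.
\end{align}
Indeed, the real or the imaginary part of $\Theta$ then satisfies~\eqref{goal} with $k$ in place of $2k$, and we may take $g'=g^\epsilon$ for small $\epsilon$.

\emph{Step 2: an approximate solution.} Choose coordinates $(x,r)$ centred at $x_0$ in which $M=\{r\le0\}$ and $\hat g$ is Euclidean at the origin. Express tensors in a smooth time-dependent frame that is adapted to the splitting along $\Sigma$ and equals the coordinate frame at the origin when $t=0$. Normalize $|\xi|=1$, and write $S_0=S(0,\hat g_\Sigma(x_0),\xi)$. Let $\tau$ be an eigenvalue of $-2S_0$ with the largest real part $\mu>0$, and let $X_*$ be a corresponding eigenvector. Fix a nonzero function $a\in C_c^\infty(\mathbb R^{d-1})$ and a smooth function $\theta(s)$ equal to 0 for $s\le1$ and to 1 for $s\ge2$.

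For a large parameter $n$, put $z=n^{1/2}x$, $y=nr$ and $s=nt$. We look for
\begin{align*}
u^a=\chi(r)e^{in\xi\cdot x}\sum_{j=0}^mn^{-j/2}u_j(z,y,s),\qquad X^a=e^{in\xi\cdot x}\sum_{j=0}^mn^{-j/2}X_j(z,s),
\end{align*}
where the cutoff $\chi$ is supported in the range of the coordinates. We want $u^a$ to solve~\eqref{lin_ill} approximately with $\Theta=\mathcal PX^a$. We also want
\begin{align}\label{X_eq}
X^a_t-\beta(u^a)=\rho,\qquad\rho=ne^{in\xi\cdot x}a(z)\theta'(s)e^{\tau s}X_*,
\end{align}
to hold approximately. The principal symbol of $\mathcal P$ is $ip(\xi,\cdot)$. Expand all coefficients in Taylor series at $x=r=t=0$ and collect powers of $n^{-1/2}$. We obtain the equation $(\partial_y^2-1)u_j=\cdots$ for $y<0$ and, at $y=0$, the equations
\begin{gather*}
u_j^\perp=0,\qquad\partial_yu_j^\top=2ip(\xi,X_j)+\cdots,\qquad\partial_yu_j(\nu,\nu)=2i\tr p(\xi,X_j)+\cdots,\\
\partial_sX_j=iu_j^\top(\xi,\cdot)-\tfrac i2(\tr u_j)\xi+\partial_yu_j(\nu,\cdot)|_{T\Sigma}+\cdots.
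\end{gather*}
The dots stand for differential operators with polynomial coefficients applied to terms of index less than $j$. For $j=0$, they vanish, except that the last equation contains the source $a\theta'e^{\tau s}X_*$.

We solve these equations recursively, with $u_j$ equal to $e^y$ times a polynomial in $y$. The operator $\partial_y^2-1$ maps this class of functions onto itself, and its kernel there consists of the multiples of $e^y$. The interior equation and the first three boundary conditions thus give $u_j=e^yU_j+\cdots$, where
\begin{align*}
U_j^\top=2ip(\xi,X_j),\qquad U_j(\nu,\nu)=\tr U_j^\top,\qquad U_j^\perp=0,
\end{align*}
and the omitted part is determined by earlier terms. By~\eqref{def_S}, the last equation becomes
\begin{align*}
\partial_sX_j+2S_0X_j=\cdots.
\end{align*}
We solve it with $X_j=0$ at $s=0$. In particular, $X_0=a(z)\theta(s)e^{\tau s}X_*$. Note that $|e^{-2sS_0}|\le C(1+s)^de^{\mu s}$. By induction, $X_j$ and the coefficients of the polynomial $e^{-y}u_j$ vanish for $s\le1$ and for $z$ outside the support of $a$. They and all their derivatives are bounded by $e^{\mu s}$ times polynomials in $s$.

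\emph{Step 3: the conclusion.} Set $T'=(k+d)(\mu n)^{-1}\log n$, so that $e^{\mu s}\le n^{k+d}$ on $[0,T']$. By Taylor's formula, the $C^l$ norms of the errors in~\eqref{lin_ill} and~\eqref{X_eq} are
\begin{align*}
O\big(n^{2+l+k+d-(m+1)/2}(\log n)^C\big).
\end{align*}
Fix $m$ so large that they are bounded for $l=2k+6$. Let $u$ be the exact solution to~\eqref{lin_ill} with $\Theta=\mathcal PX^a$. The errors vanish near $t=0$, so (L) shows that $u-u^a$ is bounded in $C^{k+2}(M\times[0,T'])$. Hence $X^a-X-\int_0^t\rho$ is bounded in $C^{k+1}(\Sigma\times[0,T'])$.

The source $\rho$ is supported where $1\le s\le2$. Consequently, the $C^j$ norm of $\int_0^t\rho$ is $O(n^j)$, and
\begin{align*}
\|\Theta-\mathcal PX\|_{C^k}=\|\mathcal P(X^a-X)\|_{C^k}=O(n^{k+1}).
\end{align*}
On the other hand, at $t=T'$,
\begin{align*}
u^\top-\cL_Xg_\Sigma=-ine^{in\xi\cdot x}a(z)e^{\tau nT'}\,\xi\odot X_*^\flat+O\big(n^{k+d+1/2}(\log n)^C\big)+O(n).
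\end{align*}
The first error term is supported where $|x|\le Cn^{-1/2}$. Since $\xi\odot X_*^\flat\ne0$, the $L^2$ norm of this expression is at least $cn^{k+1+d-(d-1)/4}$ for some $c>0$. Inequality~\eqref{goal} follows when $n$ is large.
\end{proof}

\begin{remark}
Let $M$ be a smooth compact domain in $\mathbb R^d$ with the Euclidean metric $\hat g$. Then $g(t)=\hat g$ solves the Ricci flow under the condition $\II(g(t))=\II(\hat g)$. If all principal curvatures of $\Sigma$ are positive, Corollary~\ref{cor} shows that this solution is unique for a short time and obeys~\eqref{stab}. If one of them is negative somewhere, Theorem~\ref{thm_ill} shows that~\eqref{stab} fails even with an arbitrary $C^k$ norm on the right.
\end{remark}

\begin{remark}
Let $\varsigma$ be the least real part of an eigenvalue of $S(0,\hat g_\Sigma,\xi)$ over all unit covectors $\xi$. If $\varsigma>0$, then Hypothesis~\ref{hyp} holds with $B=\int_0^\infty\gamma(e^{-sS}\cdot,e^{-sS}\cdot)\,ds$, where $S$ is evaluated at $\xi/|\xi|$. If $\varsigma<0$, then Theorem~\ref{thm_ill} applies to every smooth solution. Corollary~\ref{cor} belongs to the borderline case $\varsigma=0$, which our results do not settle completely. In particular, they leave open the general Neumann problem for boundaries that are convex but not strictly convex. Note also that Theorem~\ref{thm_ill} concerns the dependence of solutions on the data and does not assert nonexistence.
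\end{remark}

\end{document}
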